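# Loschmidt Transitions throughout the Dynamical Ferromagnet of Spin Chains with Long-Range Interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study quenches of the fully polarized state in a transverse-field Ising ring with Kac-normalized couplings $J r^{-\alpha}$, $0\le\alpha\le1$. The time-averaged order parameter vanishes at the field $h=J$. We prove that for every $0<h<J$ the rate function of the return probability is nonanalytic in every sufficiently late period of the magnetization, although the magnetization never changes sign. Loschmidt singularities therefore do not set in at the order-parameter transition, and the anomalous phase suggested by simulations exists for arbitrarily weak quenches. The proof gives the rate function exactly around every revival, where it is independent of $\alpha$. At weak field the first singularity lies between $c/h$ and $(1+o(1))\,2J/(eh^2)$. For $\alpha<1$, late periods are also singular for almost every $h>J$.

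---

Two kinds of dynamical quantum phase transition (DQPT) have been observed with trapped ions [1,2]. In the first (DQPT-OP), a time-averaged order parameter vanishes at a critical field [3]. In the second (DQPT-LO), the rate function of the return probability is nonanalytic in time [4,5]. Žunkovič, Heyl, Knap, and Silva [6] simulated the Ising chain with power-law interactions. They concluded that the two transitions occur at the same field for $\alpha\le2$, with a smooth rate function below it.

Other simulations found delayed, "anomalous" cusps below that field, for $\alpha>1$ [7] and for $\alpha=0$ [8], and indicated that they survive for arbitrarily weak quenches. The cusps have been linked to bound domain walls, resonances, and the energy distribution [9–11]. For $\alpha=0$ there is a complex saddle-point description [12], and symmetry excludes the usual cusp mechanism below the critical energy [13]. We know of no proof that the anomalous singularities exist in the long-range chain. Cluster expansions establish analyticity at short times [14]. Mean-field theory is exact for local observables when $\alpha<1$ [15], but this does not determine an exponentially small amplitude.

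In this work, we prove that anomalous singularities occur in the entire dynamical ferromagnet for all $\alpha\le1$. First, we determine the rate function around every revival. Second, we show that the results for consecutive late revivals are not analytic continuations of each other. Third, we bound the onset time and identify the relation between the two transitions that remains valid. The proofs use neither integrability nor permutation symmetry.

***Model and Protocol.—*** We consider $N$ spins on a ring with distance $d_{ij}$, and $J,h>0$:

$$
H=-J\sum_{i\ne j}v_{ij}\sigma^x_i\sigma^x_j-h\sum_j\sigma^z_j,\qquad v_{ij}=\frac{d_{ij}^{-\alpha}}{\sum_{l\ne i}d_{il}^{-\alpha}} .\tag{1}
$$

We use only that $v$ is symmetric and nonnegative, with zero diagonal and unit row sums. The small parameter is $\eta=\max v_{ij}\ge1/N$. It is $O(N^{\alpha-1})$ for $\alpha<1$ and $O(1/\ln N)$ for $\alpha=1$.

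Let $\sigma^x|\pm\rangle=\pm|\pm\rangle$. The return amplitudes, return probability, and finite-size rate are

$$
G_\pm(t)=\langle\pm|^{\otimes N}e^{-iHt}|+\rangle^{\otimes N},\qquad P=|G_+|^2+|G_-|^2,\qquad \lambda_N=-N^{-1}\ln P .
$$

A *rate function* is a limit of $\lambda_N$ in $L^1_{\rm loc}$ along a subsequence. Every sequence of sizes has such a subsequence (Sec. C). We say that a DQPT-LO occurs in an interval if no rate function agrees almost everywhere with a real-analytic function there. When $\lim\lambda_N$ exists, this is the usual definition.

***Time evolution of the order parameter.—*** Put $\mu=h/J$, and let $K$ be the complete elliptic integral as a function of the modulus. For $h<J$ and on bounded time intervals, the magnetization per spin is

$$
m_N(t)=\operatorname{dn}(2Jt,\mu)+O(\sqrt\eta).\tag{2}
$$

The limit stays above $\sqrt{1-\mu^2}$. Its period and time average are

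$$
T=K(\mu)/J,\qquad \overline m=\frac{\pi}{2JT}.\tag{3}
$$

For $h>J$ the limit is $\operatorname{cn}(2ht,J/h)$, whose average is zero. The DQPT-OP is thus at $h=J$. These mean-field facts are known [3,15], and we recover them in Secs. B and D.

***Revivals of the return probability.—*** Let $0<h<J$ and $t_k=kT$. For complex $\Phi$ define

$$
x^2=1-\frac{\mu^2}{4}\big(1-e^{-i\phi}\big)\big(1-e^{-i(\Phi-\phi)}\big),\qquad t(\Phi)=\int_0^\Phi\frac{d\phi}{4Jx}.\tag{4}
$$

Then $t(2\pi k)=t_k$, and $t(\Phi)$ has a local inverse $\Phi_k(t)$ there (Sec. A). Set

$$
\lambda^{(k)}(t)=-\frac{h^2}{2J}\int_{t_k}^t\operatorname{Im}e^{-i\Phi_k(t')}\,dt'.\tag{5}
$$

**Theorem 1.** *For every $0<h<J$ and $k\ge0$ there are an open interval $I_k\ni t_k$ and a constant $C$, both independent of $N$ and $v$, such that*

$$
\int_{I_k}|\lambda_N-\lambda^{(k)}|\,dt\le C\eta .
$$

*Moreover, with $b_k=k\mu\,dK/d\mu$,*

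$$
\lambda^{(k)}(t)=\frac{h^2(t-t_k)^2}{1+b_k^2}+O\big((t-t_k)^3\big).\tag{6}
$$

The coherent-state formula $-\ln[(1+m)/2]$ used in Ref. [6] gives $h^2(t-t_k)^2$ at every revival. It misses the broadening factor in Eq. (6).

To prove Theorem 1 we divide $G_+$ by its semiclassical value. We then bound the quotient by $e^{CN\eta}$ along a route that leaves $t=0$, descends into the complex plane, and returns to the real axis at $t_k$. The quotient is holomorphic and equals one at $t=0$, so Jensen's formula and Harnack's inequality supply the matching lower bound.

***Dynamical transition in the Loschmidt echo.—*** Our main result is the following.

**Theorem 2.** *Let $0\le\alpha\le1$ and $0<h<J$.*

1. *There is $k_0(\mu)$, independent of $\alpha$, such that a DQPT-LO occurs in $(t_k,t_{k+1})$ for every $k\ge k_0$.*
2. *For every $\varepsilon>0$ and all sufficiently small $\mu$, this holds for every $k$ with*
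$$
t_k\ge(1+\varepsilon)\,\frac{2J}{e\,h^2}.\tag{7}
$$
3. *There is an absolute constant $c>0$ such that, for small $\mu$, $\lambda_N$ converges in $L^1(0,c/h)$ to a real-analytic function.*

*Theorems 1 and 2 also hold with $P$ replaced by the echo $|G_+|^2$.*

*Proof of 1 and 2.* For the stated $k$, Lemma 1 of Sec. A shows that $\lambda^{(k)}$ continues analytically to $[t_k,t_{k+1}]$ and is strictly increasing there. Suppose a rate function were analytic on $(t_k,t_{k+1})$. By Theorem 1 it equals $\lambda^{(k)}$ near $t_k$, and hence on the whole interval. It therefore tends to $\lambda^{(k)}(t_{k+1})>0$ at the right end. But near that end it equals $\lambda^{(k+1)}$, which tends to zero. This is a contradiction. ∎

Part 3 is proved in Sec. C. The same argument locates the Fisher zeros, that is, the zeros of the entire continuation of $P$.

**Corollary.** *Let $k\ge k_0$, and let $\mathcal U$ be a complex neighborhood of $[t_k,t_{k+1}]$. There are $\eta_0,c>0$ such that $P$ has at least $cN$ zeros in $\mathcal U$ whenever $\eta<\eta_0$.*

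For $\alpha>1$ one has $\lim_N\eta\le(\alpha-1)/2$. An extensive number of zeros therefore comes within any prescribed distance of the real axis once $\alpha$ is close enough to $1$.

***Relating the two concepts of DQPT.—*** The other side of the DQPT-OP is treated in Sec. D.

**Theorem 3.** *Let $0\le\alpha<1$. For almost every $h>J$ the following holds with $t_k=kK(J/h)/h$. Around each $t_k$, $\lambda_N$ converges in $L^1$ to an analytic function that is independent of $\alpha$ and vanishes at $t_k$. A DQPT-LO occurs in $(t_k,t_{k+1})$ for all large $k$.*

Singularities thus occur on both sides of $h=J$. What changes at $h=J$ is the pattern of revivals. The rate function vanishes at the times when $|m|=1$, and Eq. (S10) keeps it positive elsewhere. For $h<J$ only $G_+$ revives, whereas in Theorem 3 the amplitudes $G_+$ and $G_-$ revive in turn. In the ferromagnet, Eq. (3) shows that late singularities occur at a rate of at least $2J\overline m/\pi$ per unit time. This agrees with the cusp period observed at $\alpha=0$ [8].

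***Conclusions and Outlook.—*** For $\alpha\le1$ we have shown that (i) the rate function is exactly semiclassical around every revival in the dynamical ferromagnet, (ii) the threshold field for Loschmidt singularities is zero, while the order parameter vanishes at $h=J$, and (iii) the first singularity recedes to late times as $h\to0$.

Several questions remain open. We do not determine the order of the singularities, which simulations show as kinks, and the two bounds on the onset time do not match. For $\alpha>1$ the Corollary does not establish a real-time singularity. Open chains with $0<\alpha<1$ have unequal row sums and are not covered.

---

# Supplementary Material

Sections A–C assume $0<\mu<1$. Constants $C$ never depend on $N$ or $v$. We work in the basis $|+\rangle,|-\rangle$, which $\sigma^z$ interchanges, and write

$$
a=|+\rangle\langle-|,\quad n=a^\dagger a,\quad \mathcal N=\sum_jn_j,\quad |0\rangle=|+\rangle^{\otimes N},\quad Q(X,X')=\sum_{i\ne j}v_{ij}X_iX'_j .
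$$

## A. Semiclassical analysis

### Complex trajectories

Complex trajectories were used for the $\alpha=0$ Loschmidt amplitude in Ref. [12]. The one-spin Hamiltonian $H_1=-2Jx\sigma^x-h\sigma^z$ gives the Bloch equations in the time $s$:

$$
\dot x=2hy,\qquad \dot y=4Jxz-2hx,\qquad \dot z=-4Jxy .\tag{S1}
$$

They conserve $x^2+y^2+z^2=1$ and $E=-Jx^2-hz$. Substituting

$$
z-iy=\tfrac\mu2(1-A),\qquad z+iy=\tfrac\mu2(1-B)
$$

gives $\dot A=-4iJxA$ and $\dot B=4iJxB$. With $d\phi=4Jx\,ds$, we take

$$
A=e^{-i\phi},\qquad B=e^{-i(\Phi-\phi)},\qquad \zeta=AB=e^{-i\Phi}.
$$

This solution has $A=1$ at $\phi=0$ and $B=1$ at $\phi=\Phi$. It obeys Eq. (4) and has energy

$$
E=-J-\frac{h^2}{4J}(1-\zeta).\tag{S2}
$$

Let $\rho=2/\mu-1>1$. If $|\zeta|<\rho$, the strip of $\phi$ on which $|A|,|B|<\rho$ contains $0$ and $\Phi$. In this strip $|1-x^2|<1$, and we take the root with $\operatorname{Re}x>0$. All integrals run inside the strip, so they are holomorphic in $\Phi$ for $|\zeta|<\rho$.

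For $\Phi=2\pi k$ and real $\phi$ we recover the real orbit, $x=[1-\mu^2\sin^2(\phi/2)]^{1/2}=\operatorname{dn}(2Js,\mu)$. Hence $t(2\pi k)=t_k$. The identity $\int_0^Tx\,ds=\pi/2J$ gives Eq. (3).

### Exact equation for the fluctuations

Put $p=(z-iy)/(1+x)$ and $\tilde p=(z+iy)/(1+x)$. Then $1+p\tilde p=2/(1+x)$, and Eq. (S1) gives

$$
i\dot p=4Jxp-h(1-p^2),\qquad -i\dot{\tilde p}=4Jx\tilde p-h(1-\tilde p^2).
$$

For $W=\begin{pmatrix}1&-\tilde p\\ p&1\end{pmatrix}$ it follows that $W^{-1}(H_1W-i\dot W)=-(2Jx+hp)+\Omega n$, where

$$
\Omega=4Jx+h(p+\tilde p)=J\Big[4+\frac{\mu^2}{2}\,\frac{A+B-2AB}{1+x}\Big].\tag{S3}
$$

Also,

$$
X:=W^{-1}\sigma^xW-x=-\frac\mu2\big[(1-A)a^\dagger+(1-B)a\big]-2xn .\tag{S4}
$$

Unit row sums give $H=NJx^2+\sum_jH_{1,j}-JQ(\sigma^x-x,\sigma^x-x)$. Write

$$
e^{-iHs}|0\rangle=e^{Ng}\,W^{\otimes N}\chi,\qquad g=-i\int_0^s(Jx^2-2Jx-hp)\,ds'.
$$

Since $p=0$ initially, we obtain

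$$
i\dot\chi=[\Omega\mathcal N-JQ(X,X)]\chi,\qquad \chi(0)=|0\rangle .\tag{S5}
$$

At the endpoint $\tilde p=0$, so $\langle+|W=\langle+|$. Therefore, exactly,

$$
G_+(t(\Phi))=e^{Ng(\Phi)}F(\Phi),\qquad F(\Phi)=\langle0|\chi\rangle\big|_{\phi=\Phi}.\tag{S6}
$$

The function $F$ is holomorphic, and $F(0)=1$.

We next show that $dg=-iE\,dt$ as $\Phi$ varies. Let $i\dot u=H_1u$ with $u(0)=|+\rangle$. Then $u\propto(1,p)^{\sf T}$ and

$$
g=-iJ\int x^2ds+\ln\langle+|u(t)\rangle .\tag{S7}
$$

The row vector $w\propto(1,\tilde p)$ with $wu=1$ solves the adjoint equation and ends proportional to $\langle+|$. It satisfies $w\sigma^xu=x$ and $w\sigma^zu=z$. First-order perturbation theory shows that the variation of the logarithm is

$$
i\int\big[2Jx\,\delta(x\,ds)+hz\,\delta(ds)\big].
$$

The variation of the first term is $-iJ\int[2x\,\delta(x\,ds)-x^2\delta(ds)]$. Their sum is $-iE\,\delta t$, as claimed.

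On the real orbit $\|u\|=1$ and $p(t_k)=0$, so $\operatorname{Re}g(2\pi k)=0$. With Eq. (S2), the function in Eq. (5) is thus $\lambda^{(k)}(t)=-2\operatorname{Re}g(\Phi_k(t))$.

### Continuation of the branches

The function $x$ is $2\pi$-periodic in $\phi$ and depends on $\Phi$ only through $\zeta$. For $\Phi=2\pi k+i\ln\zeta$ with $\zeta$ in $D=\{\operatorname{Re}\zeta>0,\ |\zeta|<\rho\}$, it follows that

$$
t=k\mathcal T(\zeta)+\tau(\zeta),\qquad \mathcal T(\zeta)=\int_0^{2\pi}\frac{d\phi}{4Jx},\qquad \tau(\zeta)=t(i\ln\zeta).\tag{S8}
$$

Let $\zeta\in D$ be real. Then $\mathcal T$ is real, because $\phi\to-\phi$ conjugates its integrand. Moreover $\tau$ is imaginary, and nonzero unless $\zeta=1$, because $x>0$ on the imaginary segment. Differentiation gives

$$
\mathcal T'(1)=\frac{\mu^2}{32J}\int_0^{2\pi}\frac{1-\cos\phi}{x^3}\,d\phi=\frac{\mu}{4J}\frac{dK}{d\mu}>0,\qquad \tau'(1)=\frac{i}{4J}.
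$$

So the local inverse exists, with $d\zeta/dt=4J/(b_k+i)$ at $t_k$. This proves Eq. (6).

**Lemma 1.** *For $k$ as in part 1 or part 2 of Theorem 2, $\lambda^{(k)}$ continues analytically to $[t_k,t_{k+1}]$ and is strictly increasing there.*

*Proof.* It suffices to show that the solution of

$$
\frac{d\zeta}{dt}=\frac1{k\mathcal T'(\zeta)+\tau'(\zeta)},\qquad \zeta(t_k)=1,
$$

exists in $D$ up to $t_{k+1}$. Indeed, this solution obeys Eq. (S8), so it cannot be real at any real $t>t_k$. It starts into the lower half-plane and therefore stays there. Equation (5) then gives $d\lambda^{(k)}/dt>0$.

*Large $k$.* On a small fixed disc around $1$ we have $|k\mathcal T'+\tau'|\ge k\mathcal T'(1)/2-C$. For large $k$, the solution needs longer than $T$ to leave the disc.

*Small $\mu$.* Put $\tilde t=4J(t-t_k)$ and $b=k\pi\mu^2/4$. Expanding Eq. (4) gives $4J\mathcal T=2\pi+\frac{\pi\mu^2}{4}(1+\zeta)+O(\mu^4)$ and $4J\tau=i\ln\zeta+O(\mu^2)$. Thus, uniformly on compact subsets of $\operatorname{Re}\zeta>0$,

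$$
\frac{d\zeta}{d\tilde t}=\frac{b^{-1}}{1+i/(b\zeta)+(1+b^{-1})\,O(\mu^2)} .
$$

Without the error term the solution satisfies $\tilde t=b(\zeta-1)+i\ln\zeta$. Real $\tilde t$ requires $|\zeta|=e^{-b\operatorname{Im}\zeta}$, so the solution follows the curve

$$
\zeta=\sqrt{e^{2b\xi}-\xi^2}-i\xi,\qquad \xi\ge0 .
$$

If $b>1/e$, then $e^{b\xi}>\xi$ for all $\xi$. The curve then stays in $\operatorname{Re}\zeta>0$ and avoids the only critical point, $\zeta=-i/b$. Along it, $\tilde t=b(\operatorname{Re}\zeta-1)-\arg\zeta$ increases to infinity. The solution therefore exists for all $\tilde t\ge0$.

The equation depends continuously on $b^{-1}$ in the compact range $[0,e/(1+\varepsilon/2)]$. Hence the solutions on $0\le\tilde t\le7$ survive the error term for small $\mu$, uniformly in this range. Finally, $4JT=2\pi+O(\mu^2)<7$ and $b=(h^2t_k/2J)(1+O(\mu^2))$, so condition (7) puts $b^{-1}$ in this range. ∎

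## B. Control of the fluctuations

Counting excitations above a product state is a standard tool of mean-field theory [16], as are exponential weights with a time-dependent exponent [17,18]. Here we need a version for complex trajectories. Its constant must be sharp, because the imaginary-time parts of our route are long.

### A weighted estimate

For $X=\beta a^\dagger+\gamma a+\delta n$, define the norm $|X|=[(|\beta|+|\gamma|)^2+|\delta|^2]^{1/2}$.

**Lemma 2.** *For any two such operators and any normalized state $\chi$,*

$$
|\langle Q(X,X')\rangle|\le|X|\,|X'|\,\big(\langle\mathcal N\rangle+N\eta\big).
$$

*Proof.* Write $X=S+Z^\dagger$ with $S=\beta a^\dagger+\delta_1n$ and $Z^\dagger=\gamma a+\delta_2n$. Split $\delta=\delta_1+\delta_2$ in the ratio $|\beta|:|\gamma|$ (arbitrarily if both vanish). Then $\|S\|+\|Z\|=|X|$, $S^\dagger=S^\dagger n$, and $Z^\dagger=Z^\dagger n$.

Put $\nu_i=\sum_jv_{ij}\langle n_j\rangle$. The Cauchy–Schwarz inequality gives $\|\sum_jv_{ij}S_j^\dagger\chi\|^2\le\|S\|^2\nu_i$. Consequently,

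$$
\Big\|\sum_jv_{ij}S_j\chi\Big\|^2=\Big\|\sum_jv_{ij}S^\dagger_j\chi\Big\|^2+\sum_jv_{ij}^2\langle[S_j^\dagger,S_j]\rangle\le\|S\|^2(\nu_i+\eta).
$$

The same bounds hold for $Z$ and for the two parts of $X'$. So $L_i=\sum_jv_{ij}X'_j$ and $L_i^\dagger$ both map $\chi$ to vectors of norm at most $|X'|(\nu_i+\eta)^{1/2}$. Since $L_i$ does not act on site $i$,

$$
|\langle X_iL_i\rangle|\le\|S_i^\dagger\chi\|\,\|L_i\chi\|+\|L_i^\dagger\chi\|\,\|Z_i^\dagger\chi\|\le\tfrac12|X||X'|\big(\langle n_i\rangle+\nu_i+\eta\big).
$$

Sum over $i$ and use $\sum_i\nu_i=\langle\mathcal N\rangle$. ∎

Along a path with real parameter $r$, Eq. (S5) takes the form $\chi'=[\omega\mathcal N+\kappa Q(X,X)]\chi$. Define $X_\theta=\beta e^{\theta}a^\dagger+\gamma e^{-\theta}a+\delta n$ and

$$
\Gamma=\min\Big\{|\kappa||X_\theta|^2,\ \ |\operatorname{Re}\kappa||X_\theta|^2+|\kappa||X_\theta||X_\theta-X_\theta^\dagger|\Big\},\qquad R(\theta,r)=\max\{0,\operatorname{Re}\omega+\Gamma\}.
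$$

**Lemma 3.** *If $\chi(0)=|0\rangle$ and the real function $\theta(r)$ obeys $\theta'=-R(\theta,r)$, then*

$$
|\langle0|\chi\rangle|\le\|e^{\theta\mathcal N}\chi\|\le\exp\Big(N\eta\int\Gamma\,dr\Big).
$$

*Proof.* The vector $\varphi=e^{\theta\mathcal N}\chi$ obeys $\varphi'=[(\theta'+\omega)\mathcal N+\kappa Q(X_\theta,X_\theta)]\varphi$. We have

$$
2i\operatorname{Im}\langle Q(X_\theta,X_\theta)\rangle=\langle Q(X_\theta-X_\theta^\dagger,\,X_\theta+X_\theta^\dagger)\rangle .
$$

Lemma 2 therefore bounds $\operatorname{Re}\langle\kappa Q(X_\theta,X_\theta)\rangle$ by $\Gamma(\langle\mathcal N\rangle+N\eta)$, with either choice in $\Gamma$. Hence

$$
(\ln\|\varphi\|)'\le(\theta'+\operatorname{Re}\omega+\Gamma)\langle\mathcal N\rangle+\Gamma N\eta\le\Gamma N\eta,
$$

with expectations in the normalized state $\varphi$. Finally, $\langle0|\chi\rangle=\langle0|\varphi\rangle$ and $\|\varphi(0)\|=1$. ∎

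Call a path *tame* if the solution with $\theta(0)=0$ stays above $-1$. This condition involves neither $N$ nor $v$. The function $R$ is locally Lipschitz in $\theta$ and continuous in the coefficients. Tameness is therefore an open condition, and $\int\Gamma\,dr$ is locally bounded.

### A route to each revival

For $\Phi=\Phi_1-iY$ we use the $\phi$-path

$$
0\ \to\ -iY/2\ \to\ \Phi_1-iY/2\ \to\ \Phi ,
$$

which depends continuously on $\Phi$. We call $\Phi$ tame if this path is tame. For $Y,\Phi_1\ge0$, with $r$ the arc length, the vertical pieces have

$$
\omega=-\frac{\Omega}{4Jx},\qquad \kappa=\frac1{4x}.
$$

On the horizontal piece both are multiplied by $i$.

**Lemma 4.** *For each $k$ and sufficiently large $Y_0$, every $\Phi$ on the polygon $\mathcal C:\ 0\to-iY_0\to2\pi k-iY_0\to2\pi k$ is tame.*

*Proof.* First let $\Phi_1\in\{0,2\pi k\}$ and $Y\ge0$. On the vertical pieces $A,B\in(0,1]$ and $0<x\le1$. Equations (S3) and (S4), together with $A\ge A^2$ and $B\ge B^2$, give

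$$
|X|^2=4+\frac{\mu^2}{4}(A-B)^2\le4+\frac{\mu^2}{4}(A+B-2AB)\le\frac\Omega J .\tag{S9}
$$

So $R(0,r)=0$ there. On the horizontal piece $B=\bar A$. Then $X$ is Hermitian and $x,\Omega$ are real, so again $R(0,r)=0$. Thus $\theta\equiv0$ on both sides of $\mathcal C$.

Now let $Y=Y_0$ and $0\le\Phi_1\le2\pi k$, and put $\epsilon=e^{-Y_0/2}$. All coefficients are Lipschitz in $(A,B)$ on $|A|,|B|\le1$.

On each vertical piece, one of $A,B$ lies in $(0,1]$ and the other has modulus at most $\epsilon$. Inequality (S9) also holds when the latter is zero, so $R(0,r)\le C\epsilon$. Both $|\beta|^2$ and $|\gamma|^2$ equal $\mu^2/4+O(|A|+|B|)$. Hence, for $|\theta|\le1$,

$$
|X_\theta|^2-|X|^2=|\beta|^2(e^{2\theta}-1)+|\gamma|^2(e^{-2\theta}-1)\le C|\theta|(|A|+|B|)+C\theta^2 .
$$

On the horizontal piece $|A|=|B|=\epsilon$, and the second choice in $\Gamma$ gives $R\le C(\epsilon+|\theta|)$.

As long as $|\theta|\le1/Y_0$, we therefore have

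$$
|\theta|'\le C\epsilon+C\ell(r)|\theta|.
$$

Here $\ell=|A|+|B|+1/Y_0$ on the vertical pieces and $\ell=1$ on the horizontal piece. The integral of $\ell$ is at most $C(1+k)$, uniformly in $Y_0$. Grönwall's inequality gives $|\theta|\le C_kY_0e^{-Y_0/2}$. For large $Y_0$ this is less than $1/Y_0$, so the bound holds along the whole path. ∎

### The real orbit

On the real orbit $R\le C|\theta|$. If we start from $\theta(0)=1/2$, then $\theta$ stays above some $\theta_*>0$ on any bounded time interval. Lemma 3 gives $\|e^{\theta_*\mathcal N}\chi\|\le e^{CN\eta}$.

Here $\chi$ is normalized and $W$ is proportional to a unitary $U$. Up to a phase, the evolved state is $U^{\otimes N}\chi$. Jensen's inequality gives $\langle\mathcal N\rangle\le CN\eta$. Since $|\langle X_j\rangle|\le C\langle n_j\rangle^{1/2}$, Eq. (2) follows.

In the state $U^\dagger|\pm\rangle$ the expectation of $n$ is $(1\mp x)/2$. Insert $e^{-\theta_*\mathcal N}e^{\theta_*\mathcal N}$ into $G_\pm$ and apply the Cauchy–Schwarz inequality. With $c_*=(1-e^{-2\theta_*})/2$, this gives

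$$
|G_\pm(t)|^2\le\exp\big[-c_*N(1\mp x(t))+CN\eta\big].\tag{S10}
$$

## C. Return probability in the thermodynamic limit

We need a standard fact about holomorphic functions [19], and include its proof.

**Lemma 5.** *Let $\mathcal U\subset\mathbb C$ be a bounded simply connected domain, with $z_0\in\mathcal U$ and $\mathcal K\subset\mathcal U$ compact. Suppose $f$ is holomorphic on $\mathcal U$, with $|f|\le e^M$ and $|f(z_0)|\ge e^{-M}$. Then, on a fixed neighborhood of $\mathcal K$,*

$$
\ln|f(z)|=\sum_{j}\ln|z-z_j|+\psi(z).
$$

*The sum runs over at most $CM$ zeros of $f$, and $\psi$ is harmonic with $|\psi|\le CM$. In particular, the integral of $|\ln|f||$ along a fixed smooth arc in $\mathcal K$ is at most $CM$.*

*Proof.* Map $\mathcal U$ conformally onto the unit disc with $z_0\mapsto0$. Choose $r<r_1<1$ so that the image of $\mathcal K$ lies in $|z|<r$. By Jensen's formula, $f$ has at most $2M/\ln(1/r_1)$ zeros in $|z|<r_1$.

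Divide $f$ by their Blaschke product for that disc. The quotient has no zeros there, is bounded by $e^M$, and has modulus at least $e^{-M}$ at the origin. Harnack's inequality bounds the absolute value of its log-modulus by $CM$ on $|z|\le r$.

Each Blaschke factor is $z-z_j$ times a function bounded above and below. The conformal map is bi-Lipschitz on $|z|\le r_1$. This gives the decomposition. The last claim follows from the integrability of the logarithm. ∎

### Existence of rate functions

The continuation $P(t)=\sum_\pm G_\pm(t)\overline{G_\pm(\bar t)}$ is entire, with $P(0)=1$ and $|P(t)|\le e^{2N(J+h)|\operatorname{Im}t|}$. Apply Lemma 5 on large discs with $M=CN$.

Along a subsequence, the zero-counting measures divided by $N$ converge weakly, and the harmonic terms divided by $N$ converge locally uniformly. The map $z\mapsto\ln|\cdot-z|$ is continuous into $L^1$ of a bounded interval. Hence $\lambda_N$ converges in $L^1_{\rm loc}$ along a diagonal subsequence. The limit is real-analytic away from the support of the limiting zero measure. The same argument applies to the echo.

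### Proof of Theorem 1

By Lemmas 3 and 4 and compactness, $|F|\le e^{CN\eta}$ on a fixed simply connected neighborhood of $\mathcal C$. Recall that $F(0)=1$. Choose $I_k$ so small that the arc $\Phi_k(\overline{I_k})$ lies in this neighborhood. Lemma 5 gives

$$
\int_{I_k}\big|\ln|F(\Phi_k(t))|\big|\,dt\le CN\eta .
$$

By Eq. (S6), this proves the theorem for $\lambda_N^+=-N^{-1}\ln|G_+|^2$.

Since $x>0$, Eq. (S10) yields

$$
\min\{\lambda_N^+,\,c_*-C\eta\}-N^{-1}\ln2\ \le\ \lambda_N\ \le\ \lambda_N^+ .
$$

Shrink $I_k$ so that $\lambda^{(k)}\le c_*$ on it. Then $|\lambda_N-\lambda^{(k)}|\le|\lambda_N^+-\lambda^{(k)}|+C\eta$, which proves the theorem for $P$. ∎

### Proof of Theorem 2, part 3

Consider the rectangle $|\operatorname{Re}\Phi|\le c_1/\mu$, $|\operatorname{Im}\Phi|\le c_1$, where $c_1$ is a small absolute constant. Along the associated paths, $x=1+O(\mu^2)$, $\Omega=4J(1+O(\mu^2))$, and $\beta,\gamma=O(\mu)$.

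For $|\theta|\le1$ this gives $R\le C\mu$ on the horizontal piece and $R\le C$ on the vertical pieces, with $C$ absolute. So $\theta$ changes by at most $Cc_1\le1/4$, and the whole rectangle is tame.

In the rectangle, $4Jt(\Phi)=\Phi+O(c_1\mu)$. By Rouché's theorem, $\Phi_0(t)$ is holomorphic near $[0,c/h]$ with $c=c_1/8$, and takes its values in the interior of the rectangle. Lemma 5 gives $\lambda_N^+\to\lambda^{(0)}$ in $L^1(0,c/h)$.

By Eq. (5), $\lambda^{(0)}=O(\mu)$ on this interval. On the real orbit we may take $\theta_*=1/4$ throughout the interval. So $G_-$ is negligible for small $\mu$, as in the proof of Theorem 1. ∎

### Proof of the Corollary

If the claim failed, there would be a sequence of models with $\eta\to0$ and only $o(N)$ zeros in $\mathcal U$. A rate function of this sequence would be real-analytic on $[t_k,t_{k+1}]$. This contradicts the proof of Theorem 2, which uses only $\eta\to0$. ∎

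## D. Quenches across the order-parameter transition

We now prove Theorem 3. For $h>J$ the real orbit is $x=\operatorname{cn}(2hs,J/h)$. It reaches $((-1)^k,0,0)$ at $t_k=kT$, where now $T=K(J/h)/h$.

Take a complex solution of Eq. (S1) that starts at $(1,-iq,q)$. Define $W$ by $i\dot W=H_1W$ and $W(0)=1-qa$. Then $u=W|+\rangle$ and $w=\langle+|W^{-1}$ satisfy $w\vec\sigma u=(x,y,z)$.

The evolved state is $e^{-iNJ\int x^2ds}\,W^{\otimes N}\chi$, where $\chi$ solves Eq. (S5) with $\Omega=0$ and $X=W^{-1}\sigma^xW-x$. If the trajectory ends at a point $(\pm1,\pm iz,z)$, then $w\propto\langle\pm|$ there, and

$$
G_\pm(t)=e^{Ng}\langle0|\chi(t)\rangle .
$$

Here $g$ is given by Eq. (S7) with $\langle\pm|$ in place of $\langle+|$. As before, $dg=-iE\,dt$ at fixed $J$ and $h$, and $\operatorname{Re}g=0$ at the real revivals.

For $q=0$ and real $t,J$, the operator $X$ is Hermitian. These data are therefore tame, and so are all nearby complex $(q,t,J)$. The real-orbit argument of Sec. B again gives $m_N=x+O(\sqrt\eta)$ and Eq. (S10).

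### Lower bound at the revivals

Fix $h$ and $J_1<h$. Take $q=0$ and $t=kT$, and let $J$ vary in a complex neighborhood of $[0,J_1]$. The endpoint remains $((-1)^k,0,0)$ by analytic continuation.

The overlap $\langle0|\chi\rangle$ is holomorphic in $J$, is bounded by $e^{CN\eta}$, and equals one at $J=0$. By Lemma 5, its modulus is at least $e^{-CN\eta\ln N}$ unless $J$ lies within $N^{-3}$ of one of $O(N)$ zeros. These exceptional sets have summable lengths.

By the Borel–Cantelli lemma, for almost every $J\in(0,h)$ and every $k$, the lower bound holds for all large $N$. By scaling, this covers almost every ratio $h/J>1$. Fix such a ratio.

### The branch at each revival

Consider the solution through $(\sqrt{1-z_0^2},0,z_0)$ at $s=0$, for small complex $z_0$. Its energy is $E=-J-hz_0+Jz_0^2$. The conservation laws give

$$
\dot x^2=4d\,(h^2-2Jhz_0-J^2d),\qquad d=1-z_0^2-x^2 .
$$

Thus $x/\sqrt{1-z_0^2}$ is the $\operatorname{cn}$ solution with the replacements $J\to J\sqrt{1-z_0^2}$ and $h^2\to h^2-2Jhz_0$. Let $\mathcal T(z_0)$ be $T$ with these replacements. After the time $\mathcal T$, the point $(x,y,z)$ has become $(-x,-y,z)$. The function $\mathcal T$ is real for real $z_0$, and $\mathcal T'(0)=-J\,\partial_hT>0$.

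By the implicit function theorem, $y(s)=iz(s)$ has a unique small root $s=\tau/2$, with

$$
\tau(z_0)=-iz_0/h+O(z_0^2).
$$

At this root $x=1$. Uniqueness and the symmetry $(x,y,z)(-s)=(x,-y,z)(s)$ show that $\tau$ is imaginary for real $z_0$. The piece of trajectory from $-\tau/2$ to $k\mathcal T+\tau/2$ therefore satisfies both boundary conditions, with

$$
t=k\mathcal T(z_0)+\tau(z_0).
$$

This relation is invertible near $t_k$, and the trajectories are tame there. Apply Lemma 5 in the variable $t$, with base point $t_k$ and $M=CN\eta\ln N$. Equation (S10) removes the other amplitude. On a small interval $I_k$ we obtain

$$
\int_{I_k}|\lambda_N-\lambda^{(k)}|\,dt=O(\eta\ln N)\to0,
$$

where $\lambda^{(k)}(t_k)=0$ and $d\lambda^{(k)}/dt=-2\operatorname{Im}E$.

In a small fixed disc, $E$ is real only for real $z_0$, and real $z_0\neq0$ gives nonreal $t$. For large $k$, $z_0(t)$ stays in this disc on $[t_k,t_{k+1}]$, as in Lemma 1. So $\lambda^{(k)}$ is analytic and strictly monotone there, and $\lambda^{(k)}(t_{k+1})\ne0$. The argument for Theorem 2 now gives a DQPT-LO in $(t_k,t_{k+1})$. ∎

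## References

[1] J. Zhang *et al.*, Nature **551**, 601 (2017).

[2] P. Jurcevic *et al.*, Phys. Rev. Lett. **119**, 080501 (2017).

[3] B. Sciolla and G. Biroli, J. Stat. Mech. (2011) P11003.

[4] M. Heyl, A. Polkovnikov, and S. Kehrein, Phys. Rev. Lett. **110**, 135704 (2013).

[5] M. Heyl, Phys. Rev. Lett. **113**, 205701 (2014).

[6] B. Žunkovič, M. Heyl, M. Knap, and A. Silva, Phys. Rev. Lett. **120**, 130601 (2018); arXiv:1609.08482.

[7] J. C. Halimeh and V. Zauner-Stauber, Phys. Rev. B **96**, 134427 (2017).

[8] I. Homrighausen, N. O. Abeling, V. Zauner-Stauber, and J. C. Halimeh, Phys. Rev. B **96**, 104436 (2017).

[9] J. C. Halimeh, M. Van Damme, V. Zauner-Stauber, and L. Vanderstraeten, Phys. Rev. Research **2**, 033111 (2020).

[10] J. J. Osborne, C. Y. Wong, and J. C. Halimeh, arXiv:2605.22915.

[11] J. Novotný, J. Střeleček, P. Stránský, and P. Cejnar, arXiv:2605.06849.

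[12] T. Obuchi, S. Suzuki, and K. Takahashi, Phys. Rev. B **95**, 174305 (2017).

[13] Á. L. Corps and A. Relaño, Phys. Rev. Lett. **130**, 100402 (2023).

[14] D. S. Wild and Á. M. Alhambra, PRX Quantum **4**, 020340 (2023).

[15] T. Mori, J. Phys. A **52**, 054001 (2019).

[16] P. Pickl, Lett. Math. Phys. **97**, 151 (2011).

[17] K. Kirkpatrick, S. Rademacher, and B. Schlein, Ann. Henri Poincaré **22**, 2595 (2021).

[18] M. G. Ginzburg, S. Rademacher, and G. De Palma, arXiv:2602.16658.

[19] B. Ya. Levin, *Distribution of Zeros of Entire Functions* (American Mathematical Society, 1980), Chap. I.
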